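\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\title{\LARGE On the Capacity of the Dirty Multiple Access Channel\\ with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian multiple access channel is studied in which each of $K$ transmitters knows one of $K$ strong, independent interference signals, and further transmitters may know none. A converse is established that holds at every signal-to-noise ratio $P$. It shows that lattice strategies with time sharing come within $(\log K)/(2(K-1))$ nats of the sum capacity. The sum capacity therefore converges, as $K$ grows, to $P/(2e)$ for $P\le e$ and to $\frac12\log P$ for $P\ge e$. The minimum energy that each informed transmitter spends per bit of total rate converges to $e$ times the single-user value. Finally, the whole capacity region is determined in the many-user limit, for any fixed number of uninformed transmitters and for all powers.
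\end{abstract}

\section{Introduction}
A transmitter that knows an interfering signal in advance can code around it at no loss in rate \cite{Costa}. In an uplink, however, this knowledge is often scattered. Each terminal knows one component of the interference, and no terminal knows the sum that reaches the receiver.

The dirty multiple access channel (MAC) of Philosof, Zamir, Erez and Khisti \cite{PZEK} models this situation. We consider it with $K\ge2$ informed, or \emph{dirty}, users and $L\ge0$ uninformed, or \emph{clean}, users. The output is
\begin{equation}\label{eq:model}
Y=\sum_{k=1}^K(X_k+S_k)+\sum_{l=1}^L\tilde X_l+Z .
\end{equation}
The noise $Z\sim\mathcal N(0,1)$ and the interferences $S_k\sim\mathcal N(0,Q)$ are independent of each other and over time. The sequence $S_k$ is known noncausally to dirty user $k$ and to nobody else. Each dirty user has power $P>0$, and clean user $l$ has power $\tilde P_l>0$. As in \cite{PZEK}, the interference is strong, that is, $Q\to\infty$.

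This channel is a standard example of the value of structured codes \cite{PZ}. It is shown in \cite{PZEK} that lattice strategies achieve the concave envelope of $[\frac12\log(\frac1K+P)]^+$, and that the sum rate cannot exceed $\frac12\log(1+P)$. Wang \cite{Wang} found the capacity region to within a bounded gap for finite interference powers, and Zhu and Gastpar \cite{ZG} gave further achievable regions. The case of a single dirty user, which contains the helper problem, is treated in \cite{MK,KL,PZEK,YLSP}.

To our knowledge, $\frac12\log(1+P)$ is still the best published upper bound for (\ref{eq:model}) under strong interference. It is the capacity of a single dirty user and does not depend on $K$. As $K$ grows, its largest distance from the lattice rate tends to $1/(2e)$ nat, and at low power the ratio of the two tends to $e$. It has remained open whether this loss belongs to the channel or only to the lattice scheme.

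We show that it belongs to the channel, and we determine the capacity region in the limit of many dirty users. No restriction is placed on the powers, so the low-power range, where the users must be silent for part of the time, is included. The converse says that a good code makes the sum of the precoded signals behave like a lattice: the sum is almost invariant under the addition of one more user, and it occupies a definite fraction of the available dimensions.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:inner} the achievable rates. Section~\ref{sec:ineq} proves the entropy inequalities behind the converse. The sum capacity is treated in Section~\ref{sec:sum} and the capacity region in Section~\ref{sec:region}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
In a code of length $n$, dirty user $k$ sends $X_k=f_k(W_k,S_k)\in\mathbb R^n$ and clean user $l$ sends $\tilde X_l=\tilde f_l(\tilde W_l)\in\mathbb R^n$. The messages are independent and uniform, and
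\[
\E|X_k|^2\le nP,\qquad \E|\tilde X_l|^2\le n\tilde P_l .
\]
Rates are achievable if the average probability of error can be made to vanish. We record the tuple $(R,\tilde R_1,\dots,\tilde R_L)$, where $R$ is the sum rate of the dirty users. Nothing is lost by this, because all schemes below can divide $R$ among the dirty users at will.

Let $\cC_K(Q)$ be the closure of the set of achievable tuples. Let $\cC_K$ be the set of all limits of points of $\cC_K(Q_j)$ along sequences $Q_j\to\infty$. The sum capacity $C_K(P)$ is the largest value of $R+\sum_l\tilde R_l$ on $\cC_K$.

We use the following notation.
\begin{itemize}
\item Logarithms are natural, and $[K]=\{1,\dots,K\}$.
\item A set as a subscript denotes a sum, for example $\tilde P_\cL=\sum_{l\in\cL}\tilde P_l$.
\item $Z_t\sim\mathcal N(0,tI_n)$ is independent of all other variables.
\item All random vectors take values in $\mathbb R^n$ and have finite second moments.
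\end{itemize}

If $Y=V+Z_t$ has density $p$, its score is $\rho=-\nabla\log p(Y)$ and its Fisher information is $J=\E|\rho|^2$. We need four standard facts \cite{Blachman,Villani,PW}.
\begin{itemize}
\item[(F1)] $\rho=\E[Z_t|Y]/t$, so $J\le n/t$. Moreover $\frac{d}{dt}h(Y)=J/2$ and $\frac d{dt}J=-\E\|\nabla\rho\|^2$, where $\|\cdot\|$ is the Frobenius norm.
\item[(F2)] Let $V=V_1+V_2$ with independent terms, and let $\rho_1,J_1$ belong to $V_1+Z_t$. Then $\rho=\E[\rho_1|Y]$, so $\E|\rho_1-\rho|^2=J_1-J\ge0$. Also, conditioning on a variable independent of $Z_t$ cannot decrease the average of $J$.
\item[(F3)] For bounded $A$ and $B$, the entropy $h(A+\alpha B+Z_t)$ is continuously differentiable in $(\alpha,t)$, and its derivative in $\alpha$ is $\E\langle\rho,B\rangle$. This follows from $\partial_\alpha p=-\mathrm{div}(p\,\E[B|Y=\cdot\,])$.
\item[(F4)] For fixed $t$, $h(V+Z_t)$ is continuous under mean-square convergence of $V$.
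\end{itemize}

\section{An Achievable Region}\label{sec:inner}
For $0\le\epsilon<1$, let $\sigma_\epsilon\in(1,e]$ solve $\log\sigma+\epsilon/\sigma=1$. Define
\begin{equation}\label{eq:Gamma}
\Gamma_\epsilon(P)=\min_{\sigma\ge\sigma_\epsilon}\frac12\Big(\log\sigma+\frac{\epsilon+P}{\sigma}-1\Big)
=\begin{cases}P/(2\sigma_\epsilon),&P\le\sigma_\epsilon-\epsilon,\\[2pt]
\frac12\log(\epsilon+P),&P\ge\sigma_\epsilon-\epsilon.\end{cases}
\end{equation}
This is the concave envelope of $[\frac12\log(\epsilon+P)]^+$. Note that $\sigma_0=e$.

Let $\cR$ be the set of nonnegative tuples that satisfy, for some $\tau\in[0,1]$,
\begin{align}
\tilde R_\cL&\le\frac\tau2\log\Big(1+\frac{\tilde P_\cL}\tau\Big),\qquad\emptyset\ne\cL\subseteq[L],\label{eq:R1}\\
R+\tilde R_{[L]}&\le\frac\tau2\log\frac P\tau .\label{eq:R2}
\end{align}
Both right sides are read as zero when $\tau=0$.

\begin{theorem}\label{thm:inner}
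For all $K$ and $Q$, the region $\cC_K(Q)$ contains $\cR$ and the point $(\Gamma_{1/K}(P),0,\dots,0)$.
\end{theorem}

The second assertion is the lattice rate of \cite{PZEK}. The first is a routine use of nested lattices. The proof is given in Appendix~\ref{apx:inner}.

\section{Entropy Inequalities}\label{sec:ineq}
\subsection{An Independent Increment}
We begin by showing that two independent inputs are negatively correlated given their noisy sum.

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be independent and bounded, and let $Y=A+B+Z_t$ have score $\rho$ and Fisher information $J$. Then, for every real $x$,
\begin{equation}\label{eq:swap}
(t+2x)\,\E\langle\rho,B\rangle\le\E|B|^2+x^2J .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Hats denote conditional means given $Y$. Put $c(y)=\E[\langle A-\hat A,B-\hat B\rangle|Y=y]$. Let $(A',B')$ be an independent copy of $(A,B)$, let $u=\langle A-A',B-B'\rangle$, and let $\varphi$ be the density of $Z_t$. By Bayes' rule and the parallelogram law,
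\[
2p(y)^2c(y)=\E\big[u\,\varphi(y-A-B)\,\varphi(y-A'-B')\big]=\E\big[w\,u\,e^{-u/(2t)}\big],
\]
where
\[
w=(2\pi t)^{-n}\exp\Big(-\frac{|2y-A-A'-B-B'|^2+|A-A'|^2+|B-B'|^2}{4t}\Big).
\]
Exchanging $B$ and $B'$ preserves the joint law, because $A$ and $B$ are independent. It fixes $w$ and reverses the sign of $u$. Hence
\[
2p(y)^2c(y)=-\E\big[w\,u\sinh(u/(2t))\big]\le0 .
\]
Now $t\rho=\hat Z_t$, $\E\langle Z_t,B\rangle=0$, and $\hat Z_t-Z_t=(A-\hat A)+(B-\hat B)$. Therefore
\[
t\,\E\langle\rho,B\rangle=\E\langle\hat Z_t-Z_t,B-\hat B\rangle=\E c(Y)+\E|B-\hat B|^2\le\E|B-x\rho|^2 .
\]
The last step uses that $x\rho$ is a function of $Y$. Expanding the square gives (\ref{eq:swap}).
\end{IEEEproof}

\textit{Remark:} The exchange of two copies is the duplication device familiar from correlation inequalities \cite{Ginibre}. The averaged statement $\E c(Y)\le0$ can also be deduced from the concavity of mutual information in the Gram matrix of a Gaussian channel \cite{PP}.

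\begin{theorem}\label{thm:incr}
Let $A$ and $B$ be independent, let $0<t<\sigma$, and put $N=\sigma e^{t/\sigma-1}$, so that $t<N<\sigma$. Then
\begin{equation}\label{eq:incr}
h(A+B+Z_t)\le h(A+Z_N)+\frac{\E|B|^2}{2\sigma}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
By truncation and (F4), we may assume that $A$ and $B$ are bounded. Let $r_0=t/\sigma$. For $r\in[r_0,1]$ define
\[
s(r)=rNe^{1-r},\qquad x(r)=(1-r)Ne^{1-r},\qquad B_r=\sqrt{x(r)/x(r_0)}\,B .
\]
Then $s(r_0)=t$, $s(1)=N$, $x(r_0)=(1-r_0)\sigma$ and $x(1)=0$. Also $s'=x$ and $x'=-(s+2x)$.

The function $H(r)=h(A+B_r+Z_{s(r)})$ is continuous on $[r_0,1]$. For $r<1$, facts (F1) and (F3) and Lemma~\ref{lem:swap} give
\[
H'(r)=-\frac{s+2x}{2x}\,\E\langle\rho,B_r\rangle+\frac x2J
\ \ge\ -\frac{\E|B_r|^2}{2x}=-\frac{\E|B|^2}{2(1-r_0)\sigma}.
\]
Integrating over $[r_0,1]$ yields (\ref{eq:incr}).
\end{IEEEproof}

\textit{Remark:} The closest earlier inequality known to us is the half-bit bound of Zamir and Erez \cite{ZE}, which also compares an arbitrary increment with a Gaussian one. What matters here is that (\ref{eq:incr}) has no additive term proportional to $n$. This allows it to be tight when the users are silent for part of the time.

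\subsection{An Increment That Depends on the Interference}
The next lemma is the usual dirty-paper converse, in the form used in \cite{PZEK}.

\begin{lemma}\label{lem:dpc}
If $S\sim\mathcal N(0,vI_n)$ and $X$ is jointly distributed with $S$, then $h(S+X+Z_t)\ge h(S)-\E|X|^2/(2t)$.
\end{lemma}
\begin{IEEEproof}
Let $Y=S+X+Z_t$. Then
\[
h(S)-h(Y)=h(S|Y)-h(Y|S)\le h(X+Z_t)-h(Z_t)\le\frac{\E|X|^2}{2t},
\]
where the last step is the Gaussian maximum entropy bound.
\end{IEEEproof}

Suppose that adding a precoded signal $S+X$ hardly increases the entropy of a vector $A$. The following lemma says that $A+X$ is then almost flat, in the sense that further noise hardly increases its entropy. It is a quantitative form of the fact that a dirty-paper rate cannot exceed the interference-free capacity, whatever the noise (see \cite{CZ}).

\begin{lemma}\label{lem:shift}
Let $(S,X)$ be independent of $A$, with $S\sim\mathcal N(0,qI_n)$. For $0<t<M$,
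\[
h(A+X+Z_M)-h(A+X+Z_t)\le h(A+S+X+Z_t)-h(A+Z_t)+\frac{nM}{2q}.
\]
\end{lemma}
\begin{IEEEproof}
Let $f$ and $g$ be the densities of $A+Z_t$ and $A+S+X+Z_t$. Let $V=A+X+Z_t$ and $\bar g(y)=\E g(y+S)$. Relative entropy is translation invariant and jointly convex, so
\begin{align*}
h(A+S+X+Z_t)-h(A+Z_t)&=\E\,D\big(f(\cdot-S-X)\,\|\,g\big)\\
&=\E\,D\big(f(\cdot-X)\,\|\,g(\cdot+S)\big)\ \ge\ D(p_V\|\bar g).
\end{align*}
Put $\psi=-\log\bar g$. Since $\bar g$ is a convolution with $\mathcal N(0,qI_n)$, the function $\psi(y)-|y|^2/(2q)$ is concave. The inequalities of Gibbs and Jensen give
\[
h(V+Z_{M-t})\le\E\psi(V+Z_{M-t})\le\E\psi(V)+\frac{nM}{2q}=h(V)+D(p_V\|\bar g)+\frac{nM}{2q}.
\]
Combining the two displays proves the lemma.
\end{IEEEproof}

\section{The Sum Capacity}\label{sec:sum}
\subsection{The Basic Bound}
Fix a code, and let $W=(W_1,\dots,W_K)$ and $T_k=S_k+X_k$. Given $W$, the vectors $T_1,\dots,T_K$ are independent. Put $M=Q^{1/4}$. For a nonempty $\cB\subseteq[K]$ and $0<t\le M$, define
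\begin{equation}\label{eq:D}
D_\cB(t)=\frac1n\big[h(T_\cB+Z_M|W)-h(T_\cB+Z_t|W)\big]=\frac12\int_t^MJ_\cB(u)\,du .
\end{equation}
Here $nJ_\cB(u)$ is the Fisher information of $T_\cB+Z_u$ given $W$, averaged over $W$. By (F1), $0\le J_\cB(u)\le1/u$. By (F2), $J_\cB$ and $D_\cB$ do not increase when $\cB$ is enlarged.

From now on, $o(1)$ denotes a quantity that vanishes as $Q\to\infty$ for fixed $K$, $L$ and powers, uniformly in $n$ and in the code. Let $h_\cB=\frac12\log(2\pi e|\cB|Q)$. Lemma~\ref{lem:dpc} and the maximum entropy bound give, respectively,
\begin{align}
\tfrac1nh(T_\cB+Z_t|W)&\ge h_\cB-|\cB|^2P/(2t),\label{eq:lo}\\
\tfrac1nh(T_\cB+U)&\le h_\cB+o(1)\quad\text{whenever }\tfrac1n\E|U|^2=O(\sqrt Q).\label{eq:up}
\end{align}
In (\ref{eq:up}), $U$ may depend on $T_\cB$. These estimates have two consequences. First,
\begin{equation}\label{eq:single}
D_{\{k\}}(t)\le P/(2t)+o(1).
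\end{equation}
Second, by Fano's inequality, with $\eta_n\to0$ along a reliable sequence of codes,
\begin{equation}\label{eq:fano}
R+\tilde R_{[L]}-\eta_n\le\tfrac1n\big[h(Y)-h(T_{[K]}+Z_1|W)\big]\le D_{[K]}(1)+o(1).
\end{equation}

The inequalities of Section~\ref{sec:ineq} combine into the following bound.

\begin{lemma}\label{lem:basic}
Let $\cB\ne\emptyset$, $k\notin\cB$, $0<\epsilon<\sigma\le M$ and $N=\sigma e^{\epsilon/\sigma-1}$. Then
\begin{equation}\label{eq:basic}
D_\cB(N)\le\frac P{2\sigma}+D_\cB(\epsilon)-D_{\cB\cup\{k\}}(\epsilon)+o(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $S_k=S'+S''$, where $S'$ and $S''$ are independent white Gaussian vectors with variances $q=\sqrt Q$ and $Q-q$. Let $\Omega=(W,S'')$ and $A=T_\cB$. Given $\Omega$, the pair $(S',X_k)$ is independent of $A$, we have $S'\sim\mathcal N(0,qI_n)$, and the law of $A$ depends only on $W$. Hence
\begin{align*}
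nD_\cB(N)&=h(A+Z_M|\Omega)-h(A+Z_N|\Omega)\\
&\overset{(a)}\le h(A+X_k+Z_M|\Omega)-h(A+X_k+Z_\epsilon|\Omega)+\frac{nP}{2\sigma}\\
&\overset{(b)}\le h(A+S'+X_k+Z_\epsilon|\Omega)-h(A+Z_\epsilon|W)+\frac{nP}{2\sigma}+\frac{nM}{2q}\\
&\overset{(c)}\le h(A+S'+X_k+Z_M|\Omega)-nD_{\cB\cup\{k\}}(\epsilon)-h(A+Z_\epsilon|W)+\frac{nP}{2\sigma}+\frac{nM}{2q}\\
&\overset{(d)}\le nD_\cB(\epsilon)-nD_{\cB\cup\{k\}}(\epsilon)+\frac{nP}{2\sigma}+n\,o(1).
\end{align*}
Step $(a)$ uses Theorem~\ref{thm:incr} with $B=X_k$, and the fact that adding an independent vector cannot decrease entropy. Step $(b)$ is Lemma~\ref{lem:shift}.

For $(c)$, note that given $\Omega$ the vector $A+S'+X_k$ is a translate of $T_{\cB\cup\{k\}}$. By (F2), conditioning on $S''$ can only increase the integral in (\ref{eq:D}).

For $(d)$, apply (\ref{eq:up}) with $U=S'+X_k+Z_M$ and (\ref{eq:lo}) with $t=M$. They give $h(A+S'+X_k+Z_M|\Omega)\le h(A+Z_M|W)+n\,o(1)$. Finally, $M/q=Q^{-1/4}=o(1)$.
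\end{IEEEproof}

\subsection{Bounds for Every Number of Users}
The difference on the right of (\ref{eq:basic}) is the entropy gained by adding one user. These gains telescope, as in other arguments on entropies of repeated sums \cite{Tao}.

\begin{theorem}\label{thm:sum}
For all $K\ge2$, $L\ge0$, $P>0$ and $0<\epsilon<1$,
\begin{equation}\label{eq:sum}
\Gamma_{1/K}(P)\le C_K(P)\le\Gamma_\epsilon(P)+\frac1{2(K-1)}\min\Big\{\log\frac1\epsilon,\ \frac P\epsilon\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The lower bound is in Theorem~\ref{thm:inner}. For the upper bound, fix $\sigma\ge\sigma_\epsilon$ and take $Q$ so large that $M\ge\sigma$. Then $N=\sigma e^{\epsilon/\sigma-1}\ge1$. Since $J_\cB(u)\le1/u$, we have $D_\cB(1)\le D_\cB(N)+\frac12\log N$. Put
\[
\gamma=\frac12\log N+\frac P{2\sigma},\qquad E_k=D_{[k]}(\epsilon)-D_{[k]}(1)\ge0 .
\]
For $1\le k<K$, Lemma~\ref{lem:basic} with $\cB=[k]$ gives
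\[
D_{[k]}(1)\le\gamma+D_{[k]}(\epsilon)-D_{[k+1]}(\epsilon)+o(1).
\]
Adding $D_{[k+1]}(1)-D_{[k]}(1)$ to both sides, we obtain
\[
D_{[K]}(1)\le D_{[k+1]}(1)\le\gamma+E_k-E_{k+1}+o(1).
\]
Averaging over $k$ yields $D_{[K]}(1)\le\gamma+E_1/(K-1)+o(1)$.

Now $E_1\le\frac12\log(1/\epsilon)$ because $J_{[1]}(u)\le1/u$, and $E_1\le P/(2\epsilon)+o(1)$ by (\ref{eq:single}). Insert these bounds in (\ref{eq:fano}), and let $n\to\infty$ and then $Q\to\infty$. By (\ref{eq:Gamma}), the minimum of $\gamma$ over $\sigma\ge\sigma_\epsilon$ is $\Gamma_\epsilon(P)$.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
For every $P$, the lattice rate $\Gamma_{1/K}(P)$ is within $\frac{\log K}{2(K-1)}$ nats of $C_K(P)$. Consequently,
\[
\lim_{K\to\infty}C_K(P)=\begin{cases}P/(2e),&P\le e,\\[2pt] \frac12\log P,&P\ge e.\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
Take $\epsilon=1/K$ in (\ref{eq:sum}).
\end{IEEEproof}

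For $K=100$ the gap is below $0.034$ bit at all powers, whereas the earlier bounds differ by up to about $0.26$ bit. An additive gap says little at very low power, and there the second term in the minimum applies.

\begin{corollary}
For all $K\ge2$,
\[
\frac1{2e}\le\sup_{P>0}\frac{C_K(P)}P\le\frac{e^{1/\sqrt K}}{2e}+\frac{\sqrt K}{2(K-1)} .
\]
\end{corollary}
\begin{IEEEproof}
The lower bound follows from $\sigma_{1/K}\le e$. For the upper bound, take $\epsilon=1/\sqrt K$ in (\ref{eq:sum}). Then use $\Gamma_\epsilon(P)\le P/(2\sigma_\epsilon)$ and $\sigma_\epsilon=e^{1-\epsilon/\sigma_\epsilon}\ge e^{1-\epsilon}$.
\end{IEEEproof}

For a single dirty user the supremum is $1/2$. Scattering the knowledge of the interference over many users therefore raises the energy that each must spend per bit by exactly a factor $e$, or $4.34$ dB, in the limit.

\section{The Capacity Region}\label{sec:region}
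With clean users present, the converse must produce one duty cycle $\tau$ that governs all the inequalities (\ref{eq:R1}) and (\ref{eq:R2}) at once. We will take $\tau=J_\cB(1)$ for a suitable set $\cB$. The reason this works is that $tJ_\cB(t)$ is almost nonincreasing in $t$ when the two halves of $\cB$ each have almost the same Fisher information as $\cB$.

\begin{lemma}\label{lem:mono}
Let $V=V_1+V_2$ with independent terms. Let $J$, $J_1$ and $J_2$ be the Fisher informations of $V+Z_t$, $V_1+Z_t$ and $V_2+Z_t$. Then
\[
\frac d{dt}(tJ)\le J_1+J_2-2J .
\]
\end{lemma}
\begin{IEEEproof}
Let $\rho,\rho_1,\rho_2$ be the three scores, formed with the same $Z_t$. Put $g=\E[\rho|V_1,V_2]$, which has mean zero. The Gaussian Poincar\'e inequality \cite{BLM}, applied given $(V_1,V_2)$, gives $J-\E|g|^2\le t\,\E\|\nabla\rho\|^2$. By (F1),
\[
\frac d{dt}(tJ)=J-t\,\E\|\nabla\rho\|^2\le\E|g|^2 .
\]
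The vector $g_i=\E[\rho_i|V_1,V_2]$ is a function of $V_i$ alone. Hence, by Jensen's inequality and (F2),
\[
\E\big|g-\E[g|V_i]\big|^2\le\E|g-g_i|^2\le\E|\rho-\rho_i|^2=J_i-J .
\]
The Efron--Stein inequality \cite{BLM} bounds $\E|g|^2$ by the sum of the left sides over $i=1,2$.
\end{IEEEproof}

\begin{theorem}\label{thm:region}
For all $L$, $P$ and $\tilde P_1,\dots,\tilde P_L$, the capacity region $\cC_K$ converges to $\cR$ in the Hausdorff metric as $K\to\infty$.
\end{theorem}
\begin{IEEEproof}
The sets $\cC_K$ contain $\cR$ by Theorem~\ref{thm:inner}, and they are uniformly bounded by Theorem~\ref{thm:sum}. It remains to show that every limit point of a sequence $r_K\in\cC_K$ lies in $\cR$.

First we choose the set $\cB$. Let $K\ge4$, $m=\lfloor\log_2K\rfloor$ and $\epsilon=1/\sqrt m$. Fix a code, and place the first $2^m$ dirty users at the leaves of a complete binary tree. Each internal node is a set $\cB$ with two children $\cB_1,\cB_2$. Define
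\[
\Delta_\cB=D_{\cB_1}(\epsilon)+D_{\cB_2}(\epsilon)-2D_\cB(\epsilon)\ge0 .
\]
Let $d_i$ be the average of $D_\cB(\epsilon)$ over the nodes with $2^i$ users. The average of $\Delta_\cB$ over those nodes is $2(d_{i-1}-d_i)$. By (\ref{eq:single}), these $m$ averages add up to at most $2d_0\le P/\epsilon+o(1)$. Some node $\cB$ therefore satisfies
\begin{equation}\label{eq:Delta}
\Delta:=\Delta_\cB\le\frac P{m\epsilon}+o(1)=P\epsilon+o(1).
\end{equation}
Fix this node, and put $\tau=J_\cB(1)\in[0,1]$.

Next we compare $D_\cB$ at different noise levels. Apply Lemma~\ref{lem:mono} for each value of $W$ and average. The derivative of $tJ_\cB(t)$ is then at most $J_{\cB_1}+J_{\cB_2}-2J_\cB$. This function is nonnegative, and its integral over $[\epsilon,M]$ is $2\Delta$. Hence $tJ_\cB(t)\le\tau+2\Delta$ on $[1,M]$, and $tJ_\cB(t)\ge\tau-2\Delta$ on $[\epsilon,1]$. By (\ref{eq:D}), for every $N\in[\epsilon,M]$, on either side of $1$,
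\begin{equation}\label{eq:tangent}
D_\cB(1)-D_\cB(N)\le\frac\tau2\log N+\Delta|\log N| .
\end{equation}

Now consider a nonempty set $\cL$ of clean users. Let $1<\sigma\le M$ and $N=\sigma e^{1/\sigma-1}$. Then
\begin{align}
\tilde R_\cL-\eta_n&\overset{(a)}\le\tfrac1nI(\tilde X_\cL;\tilde X_\cL+T_{[K]}+Z_1|W)\nonumber\\
&\overset{(b)}\le\tfrac1n\big[h(\tilde X_\cL+T_\cB+Z_1|W)-h(T_\cB+Z_1|W)\big]\nonumber\\
&\overset{(c)}\le D_\cB(1)-D_\cB(N)+\frac{\tilde P_\cL}{2\sigma}\nonumber\\
&\overset{(d)}\le\frac\tau2\Big(\log\sigma+\frac1\sigma-1\Big)+\frac{\tilde P_\cL}{2\sigma}+\Delta\log\sigma .\label{eq:clean}
\end{align}
Step $(a)$ is Fano's inequality with all other messages revealed. Step $(b)$ is data processing, since given $W$ the omitted $T_k$ are independent noise. Step $(c)$ is Theorem~\ref{thm:incr} with $t=1$ and $B=\tilde X_\cL-\E\tilde X_\cL$, for which $\E|B|^2\le n\tilde P_\cL$ by independence of the users. Step $(d)$ is (\ref{eq:tangent}).

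For the total rate, let $\epsilon<\sigma\le M$ and $N=\sigma e^{\epsilon/\sigma-1}$. Apply Lemma~\ref{lem:basic} to $\cB_1$ and any $k\in\cB_2$, and use that $D$ does not increase with the set. This gives
\[
D_\cB(N)\le D_{\cB_1}(N)\le\frac P{2\sigma}+D_{\cB_1}(\epsilon)-D_\cB(\epsilon)+o(1)\le\frac P{2\sigma}+\Delta+o(1).
\]
Combine this with (\ref{eq:fano}), $D_{[K]}(1)\le D_\cB(1)$ and (\ref{eq:tangent}). Since $|\log N|\le1+|\log\sigma|$,
\begin{equation}\label{eq:total}
R+\tilde R_{[L]}-\eta_n\le\frac\tau2\Big(\log\sigma+\frac\epsilon\sigma-1\Big)+\frac P{2\sigma}+\Delta\big(2+|\log\sigma|\big)+o(1).
\end{equation}

Finally, suppose that $r_K\to r$ along a subsequence. For each $K$, choose $Q$ and a code such that $M\ge K$, the rates are within $1/K$ of $r_K$, and $\eta_n$ and all the $o(1)$ terms are at most $1/K$. Then $\epsilon\to0$, and $\Delta\to0$ by (\ref{eq:Delta}). Along a further subsequence, $\tau$ converges to a number in $[0,1]$, again denoted by $\tau$.

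Pass to the limit in (\ref{eq:clean}) and (\ref{eq:total}) with $\sigma$ fixed. The point $r$ satisfies
\begin{align*}
\tilde R_\cL&\le\frac\tau2(\log\sigma-1)+\frac{\tau+\tilde P_\cL}{2\sigma}&&\text{for all }\sigma>1,\\
R+\tilde R_{[L]}&\le\frac\tau2(\log\sigma-1)+\frac P{2\sigma}&&\text{for all }\sigma>0 .
\end{align*}
If $\tau>0$, the choices $\sigma=1+\tilde P_\cL/\tau$ and $\sigma=P/\tau$ give (\ref{eq:R1}) and (\ref{eq:R2}). If $\tau=0$, let $\sigma\to\infty$. In both cases $r\in\cR$.
\end{IEEEproof}

In the helper problem there is one clean user, and the dirty users send no messages of their own.

\begin{corollary}
As the number of helpers grows, the capacity of a clean user with power $\tilde P$ converges to
\[
\frac\tau2\log\frac{\min\{\tau+\tilde P,\,P\}}\tau,\qquad\text{where }\tau=\min\big\{1,\max\{P/e,\ P-\tilde P\}\big\}.
\]
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:region}, we must maximize the smaller of the right sides of (\ref{eq:R1}) and (\ref{eq:R2}) over $\tau\le1$. The first increases with $\tau$, and it is the smaller one exactly when $\tau\le P-\tilde P$. The second increases up to $\tau=P/e$ and decreases afterwards.
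\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We have determined the capacity region of the dirty MAC with strong interference in the limit of many informed users of equal power. The result holds for all powers and for any fixed number of uninformed users. Nested lattice codes with a single duty cycle are optimal in this limit. For finite $K$, we have located the sum capacity to within $(\log K)/(2(K-1))$ nats uniformly in the power, and the minimum energy per bit to within a factor $1+O(K^{-1/2})$.

These bounds do not meet for any fixed $K$. In particular, they do not decide whether $\Gamma_{1/2}(P)$ is the sum capacity of the two-user channel.

\appendices
\section{Proof of Theorem \ref{thm:inner}}\label{apx:inner}
If all users transmit during a fraction $\tau$ of the time, their powers in that period may be divided by $\tau$. For the first assertion it therefore suffices to treat $\tau=1$ and $P>1$.

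Regard the dirty users as one additional user of infinite power. The set defined by (\ref{eq:R1}) and (\ref{eq:R2}) is then the polymatroid with rank function $\frac12\log\min\{P,1+\tilde P_\cL\}$. By the greedy description of its maximal vertices, each of them has the following form. The clean users employ powers no larger than their limits, with total $\nu-1\le P-1$. Their rates form a corner point of the ordinary Gaussian MAC with those powers, and $R=\frac12\log(P/\nu)$. By closure, we may assume that $\nu<P$.

We use the following result of \cite{EZ}. For every $R<\frac12\log(P/\nu)$ there is a sequence of nested lattices $\Lambda_c\subseteq\Lambda_f\subset\mathbb R^n$ with three properties:
\begin{itemize}
\item the index of $\Lambda_c$ in $\Lambda_f$ is at least $e^{nR}$;
\item the covering radius of $\Lambda_c$ is at most $\sqrt{nP}$;
\item nearest-point decoding of $\Lambda_f$ in the noise $Z_\nu$ has vanishing error probability.
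\end{itemize}

Dirty user $1$ maps its message to a coset of $\Lambda_c$ in $\Lambda_f$, and the other dirty users take the coset $\Lambda_c$. Each chooses $X_k$ so that $S_k+X_k$ is the point of its coset nearest to $S_k$. Then $|X_k|^2\le nP$. The clean users employ independent Gaussian codebooks.

Averaged over these codebooks, the receiver sees the point $\sum_k(S_k+X_k)\in\Lambda_f$ in independent noise $Z_\nu$. It decodes this point, whose coset is the dirty message. It then subtracts the point and decodes the clean users as on an ordinary Gaussian MAC. Time sharing gives the rest of the polymatroid, and any division of $R$ among the dirty users.

For the second assertion, we recall the scheme of \cite{PZEK} with the clean users silent. Let $\Lambda$ be a lattice of second moment $P$ that is good for quantization, and let $U_1,\dots,U_K$ be independent uniform dithers. User $k$ sends $X_k=[V_k-\alpha S_k+U_k]\bmod\Lambda$, where $V_k$ carries its message. The receiver forms
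\[
\Big[\alpha Y-\sum_kU_k\Big]\bmod\Lambda=\Big[\sum_kV_k-(1-\alpha)\sum_kX_k+\alpha Z\Big]\bmod\Lambda .
\]
The effective noise is independent of the $V_k$. For $\alpha=KP/(KP+1)$, its variance per dimension is $K(1-\alpha)^2P+\alpha^2=KP/(KP+1)$. The sum rate $[\frac12\log(\frac1K+P)]^+$ is thus achievable, and time sharing with silence gives $\Gamma_{1/K}(P)$.

\end{document}
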